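\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Natural Families of $G$-Constellations for Arbitrary Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rad}{\mathfrak{P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmpl}[defn]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prps}[defn]{Proposition}
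\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite subgroup of $\GL_n(\C)$. For abelian $G$, Logvinenko classified the natural families of $G$-constellations on a resolution of $\C^n/G$, and showed that they always exist and are finite in number. We extend the classification to all $G$ and find the exact range of both conclusions.

Every resolution carries a natural family if and only if $n\le 3$ or $G$ is abelian modulo its reflections. Every resolution carries only finitely many if and only if $G$ is abelian. The families with simple fibres are finite in number for all $G$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a finite subgroup of $\GL(V)$, where $V=\C^n$. Write $R=\C[V]$, $L=\C(V)$, $K=L^G$ and $X=V/G$. A $G$-constellation is an $R\rtimes G$-module whose underlying representation is the regular one. For $G\subset\SL_3(\C)$ the moduli spaces of stable $G$-constellations with generic parameter are crepant resolutions of $X$ \cite{BKR}. All projective crepant resolutions arise in this way, by Craw and Ishii \cite{CI} for abelian $G$ and by Yamagishi \cite{Y2} in general.

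Logvinenko \cite{L03,L08} started instead from a resolution $\pi\colon Y\to X$, by which we mean any proper birational morphism from a smooth variety. He studied the flat families of $G$-constellations on $Y$ whose generic fibre is $L$. These are the \emph{deformations of the generic orbit} of \cite{L03} and the \emph{gnat-families} of \cite{L08}. For abelian $G$ he classified them by sets of divisors, and proved that on every $Y$ they form a non-empty finite set, up to twisting by line bundles. This classification underlies Yamagishi's study of the abelian case in higher dimensions \cite{Y1}. For non-abelian $G$, the moduli spaces supply families on particular resolutions. We know of no earlier result on arbitrary resolutions.

In this paper $G$ is any finite group. Divisors then have to be replaced by lattices in $L$, one for each prime divisor $P$ of $Y$. In Section 1 we show that the possible lattices are the $R\rtimes G$-stable ones between
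\[
M_P=R\cdot\OO_{Y,P}\qquad\text{and}\qquad M_P^*=\{u\in L\mid \Tr_{L/K}(uR)\subset\OO_{Y,P}\},
\]
and we settle the question of finiteness.

The main difficulty is existence. A choice of lattices defines a reflexive sheaf on $Y$. For abelian $G$ this sheaf is a sum of rank one sheaves and so is locally free, as in Roberts' theorem on abelian covers \cite{Ro}. For other groups it need not be.

In Section 2 we show that in dimension three some choice is always locally free. More generally, a maximal Cohen--Macaulay module on a threefold with rational singularities lifts, together with its endomorphisms, to a vector bundle on any resolution. This is an analogue of the full sheaves on surfaces \cite{Es}. Lifts of Cohen--Macaulay modules are also studied in \cite{DX}, and lifts to complexes on projective resolutions of threefolds follow from \cite{SS}.

Sections 3 and 4 show that existence fails from dimension four on, for all groups except those which reduce to the abelian case. We construct a map from a smooth threefold to $X$ along which no family exists, and then a resolution through which this map factors.

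Our main result, proved in Section \ref{summary}, is the following.

\begin{theorem*}[Classification]
Let $G$ be a finite subgroup of $\GL_n(\C)$, let $W\subset G$ be the subgroup generated by the complex reflections, and let $X=\C^n/G$.
\begin{enumerate}
\item Let $Y$ be a resolution of $X$. The modules $M_P^*/M_P$ have finite length and almost all are zero. Equivalence classes of gnat-families on $Y$ correspond bijectively to the sets of $R\rtimes G$-stable $\OO_{Y,P}$-modules
\[
M_P\subset F_P\subset M_P^*
\]
for which the sheaf $\bigcap_P F_P$ is locally free. The isotypic parts of these sheaves have only finitely many determinants. Only finitely many classes have a simple fibre at the general point of every prime divisor.
\item Every resolution of $X$ carries a gnat-family if and only if $n\le3$ or $G/W$ is abelian.
\item Every resolution of $X$ carries only finitely many classes of gnat-families if and only if $G$ is abelian.
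\end{enumerate}
When the property in (2) or (3) fails, it fails on a projective resolution.
\end{theorem*}

For abelian $G$ this is Logvinenko's theorem. The resolutions which we construct in (2) and (3) may modify the smooth locus of $X$, and we do not decide existence on crepant resolutions for $n\geq 4$.

\section{Reductors}

\subsection{Families and Lattices}

\begin{defn}
A \emph{gnat-family} on $Y$ is a locally free sheaf $\F$ with an $\OO_Y$-linear action of $R\rtimes G$, whose generic fibre is isomorphic to $L$ as an $(R\rtimes G)\otimes K$-module. Two families are \emph{equivalent} if they become isomorphic after twisting one by a line bundle. A fibre is \emph{simple} if its only endomorphisms are scalars.
\end{defn}

The fibres of $\F$ are $G$-constellations by the normal basis theorem, and $R^G$ acts on $\F$ through $\OO_Y$. The algebra $(R\rtimes G)\otimes K$ maps onto $\End_K(L)$, so the embedding of $\F$ in the constant sheaf $L$ is unique up to $K^*$. The sheaf $\F^G$ is invertible. Hence each equivalence class contains exactly one subsheaf of $L$ with $\F^G=\OO_Y$. We call it \emph{normalised}.

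A \emph{lattice} in a vector space is a finitely generated submodule, or a coherent subsheaf, which spans it. A subscript $\rho$ denotes the isotypic part of an irreducible representation $\rho$.

\begin{defn}
A \emph{normalised reductor} at a prime divisor $P\subset Y$ is an $R\rtimes G$-stable $\OO_{Y,P}$-lattice $F_P\subset L$ with $F_P^G=\OO_{Y,P}$.
\end{defn}

\begin{prps}[Maximal Shifts]\label{class}
The normalised reductors at $P$ are the $R\rtimes G$-stable modules between $M_P$ and $M_P^*$, and $M_P=M_P^*$ for almost all $P$. Any set $\{F_P\}$ of normalised reductors defines a reflexive sheaf $U\mapsto\bigcap_{P\cap U\ne\emptyset}F_P$. The normalised gnat-families are those of these sheaves which are locally free.
\end{prps}

\begin{proof}
A normalised reductor contains $1$, so it contains $M_P$. If $u\in F_P$ then $\Tr(uR)\subset F_P^G$, so $u\in M_P^*$. Conversely, $M_P$ and its dual $M_P^*$ are lattices, and both have invariant part $\OO_{Y,P}$.

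If $\pi(P)$ meets the locus of free orbits, then $M_P$ is finite \'etale over $\OO_{Y,P}$, hence self-dual. This leaves out finitely many $P$. Finally, a reflexive lattice on $Y$ is the intersection of its stalks at the prime divisors, and finitely many of these can be changed at will.
\end{proof}

If $n\le2$ or $G$ is abelian, all these reflexive sheaves are locally free. In the abelian case the eigenspaces of $M_P$ and $M_P^*$ are given by the divisors $M_\chi$ and $-M_{\chi^{-1}}$ of \cite{L03}.

\subsection{Finiteness}

The second part of the next statement is an instance of the principle that rigid lattices are finite in number; compare \cite{Ei}.

\begin{prps}\label{finite}
As $\F$ runs over the normalised gnat-families on $Y$, only finitely many line bundles $\det\F_\rho$ occur. Only finitely many $\F$ have a simple fibre at the general point of every prime divisor.
\end{prps}

\begin{proof}
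The bundle $\det\F_\rho$ is determined by the lengths of the modules $(F_P/M_P)_\rho$. These are bounded, and vanish outside a fixed finite set of $P$.

For the second claim fix $P$, a uniformiser $t$, and a coefficient field $k$ of $\widehat\OO_{Y,P}$. The normalised reductors are the $k$-points of the projective scheme of submodules of $M_P^*/M_P$. Its tangent space at $F_P$ is $\Hom(F_P/M_P,M_P^*/F_P)$. Given a non-zero element, some multiple of it by a power of $t$ is non-zero and takes values in $t^{-1}F_P/F_P$. This gives a non-zero endomorphism of $F_P/tF_P$ which kills $1$, and so is not scalar. By semicontinuity, a reductor with simple general fibre is therefore an isolated point of the scheme. There are finitely many such points.
\end{proof}

\begin{exmpl}
Let $G\subset\SL_2(\C)$ be non-abelian, and let $(B,\mathfrak p)$ be the valuation ring in $L$ of the order of vanishing at the origin. It lies over an exceptional curve $P$ of the minimal resolution. Every $G$-stable $\OO_{Y,P}$-module between $B$ and $\mathfrak p^{-1}$ is a normalised reductor. The quotient $\mathfrak p^{-1}/B$ is the part of the regular representation on which $-1$ acts by $-1$, so it contains $V$ twice. Thus the minimal resolutions of types $D$ and $E$ carry infinitely many classes.
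\end{exmpl}

\begin{prps}\label{infinite}
If $G$ is not abelian, some projective resolution of $X$ carries infinitely many classes of gnat-families.
\end{prps}

\begin{proof}
Let $Y_0$ be a projective resolution of the main component of the $G$-Hilbert scheme. It carries a gnat-family $\F$. Take $y\in Y_0$ over the origin. Linear forms act nilpotently on the fibre at $y$, so it splits into $G$-submodules $U_1,\dots,U_l$ with $V^*U_i\subset\bigoplus_{j>i}U_j$. Near $y$ choose an equivariant trivialisation $\F=\bigoplus U_i\otimes\OO$.

Since $n\ge2$, there is a smooth projective modification $Y_1\to Y_0$ with a prime divisor $E$ such that $\ord_E\mathfrak m_y\ge l$. Change the pull-back of $\F$ along $E$ to
\[
\F_1=\bigoplus U_i\otimes\OO(iE).
\]
The matrix entries of a linear form from $U_i$ to $U_j$ with $j\le i$ lie in $\mathfrak m_y$. Hence $V^*\F_1\subset\F_1(-E)$.

Blow up a point of $E$, with exceptional divisor $E'$, and let $\F_2$ be the pull-back of $\F_1$. Then $\F_2|_{E'}=\C[G]\otimes\OO_{E'}$, with $V^*$ acting by zero. For every $G$-submodule $U\subset\C[G]$ containing the invariants, the kernel of $\F_2\to(\C[G]/U)\otimes\OO_{E'}$ is a gnat-family. These kernels are distinct and have the same invariant part, so they are inequivalent. As $G$ is not abelian, there are infinitely many $U$.
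\end{proof}

\section{Existence}

\subsection{Reflections}

By the Chevalley--Shephard--Todd theorem, $V/W$ is an affine space and $R$ is free over $R^W$. The group $G/W$ acts linearly on $V/W$ in suitable homogeneous coordinates. It contains no reflections, because $V/W\to X$ is \'etale in codimension one.

\begin{lemma}\label{refl}
A resolution of $X$ carries a gnat-family for $(G,V)$ if and only if it carries one for $(G/W,V/W)$.
\end{lemma}

\begin{proof}
The operations $\F\mapsto\F^W$ and $\F'\mapsto R\otimes_{R^W}\F'$ preserve local freeness, and exchange the generic fibres $L$ and $L^W$.
\end{proof}

\subsection{Dimension Three}

\begin{theorem}\label{three}
Let $X=\Spec A$ be any affine complex threefold with rational singularities, with function field $K$. Let $\pi\colon Y\to X$ be a resolution and $N$ a maximal Cohen--Macaulay $A$-module. Then there is a locally free lattice $\F\subset N\otimes K$ on $Y$ which is stable under $\End_A(N)$ and has $H^0(Y,\F)=N$.
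\end{theorem}

\begin{proof}
We have $H^i(\OO_Y)=0$ for $i>0$ and $\pi_*\omega_Y=\omega_X$. The fibres of $\pi$ have dimension at most two, so $H^2(Y,-)$ is right exact. It is unchanged by a map whose kernel and cokernel have support of dimension at most one, such as the map from a lattice to its reflexive hull.

Let $\F_0$ be the reflexive hull of $N\cdot\OO_Y$. Consider the reflexive lattices $\F\subset N\otimes K$ such that:
\begin{enumerate}
\item[(i)] $\F\supset\F_0$, with equality at every prime divisor not contracted to a point;
\item[(ii)] $\varphi(\F)\subset\omega_Y$ for all $\varphi\in\Hom_A(N,\omega_X)$;
\item[(iii)] $H^2(Y,\F)=0$.
\end{enumerate}
The lattice $\F_0$ is one of them. By (ii) they all lie in a fixed coherent sheaf, so we can choose a maximal one, $\F$. For $u\in\End_A(N)$ the reflexive hull of $\F+u\F$ again satisfies (i)--(iii). Hence $u\F\subset\F$. As $N$ is its own double $\omega_X$-dual, (i) and (ii) give $H^0(\F)=N$. It remains to prove that $\F$ is locally free. Put $\F^\dagger=\mathcal{H}om(\F,\omega_Y)$.

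\emph{Step 1: $H^2(\F^\dagger)=0$.} Suppose not. By the theorem on formal functions, $H^2$ of the restriction of $\F^\dagger$ to some thickened closed fibre is non-zero. Let $D$ be the divisorial part of that thickened fibre. Then $H^2(\F^\dagger|_D)\ne0$, and Serre duality on $D$ gives a non-zero map
\[
\xi\colon\F^\dagger\to\omega_D=\omega_Y(D)/\omega_Y .
\]
Outside the finite set where $\F$ is not locally free, $\xi$ is a non-zero section of $\F(D)/\F$. Take the preimage in $\F(D)$ of the subsheaf which it generates, and let $\F'$ be the reflexive lattice on $Y$ which agrees with this preimage in codimension one.

The lattice $\F'$ strictly contains $\F$ and satisfies (i). Up to maps whose kernels and cokernels have support of dimension at most one, $\F'/\F$ is a quotient of $\OO_Y$. So $H^2(\F'/\F)=0$, and $\F'$ satisfies (iii). Each $\varphi$ in (ii) is a global section of $\F^\dagger$, and
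\[
\xi(\varphi)\in H^0(\omega_D)=H^2(\OO_D)^*=0 .
\]
This says that $\varphi(\F')\subset\omega_Y$. So $\F'$ satisfies (ii) as well, contradicting maximality.

\emph{Step 2: $H^1(\F)$ has finite length.} After removing finitely many points of $X$, the fibres of $\pi$ have dimension at most one, $\F=\F_0$, and the support of $\F_0/N\cdot\OO_Y$ is finite over $X$. There $R^1\pi_*$ is right exact, so it vanishes on the globally generated sheaf $N\cdot\OO_Y$, and hence on $\F$.

\emph{Step 3.} Grothendieck duality gives
\[
\Ext^1_Y(\F,\omega_Y)=\Ext^1_A(\mathbf R\Gamma(\F),\omega_X).
\]
The right-hand side is filtered by subquotients of $\Ext_A^{q+1}(H^q(\F),\omega_X)$ for $q=0,1,2$. These vanish because $N$ is maximal Cohen--Macaulay, by Step 2, and by (iii), respectively. In the exact sequence
\[
\Ext^1_Y(\F,\omega_Y)\to H^0(\mathcal{E}xt^1(\F,\omega_Y))\to H^2(\F^\dagger)
\]
both ends are now zero. The sheaf $\mathcal{E}xt^1(\F,\omega_Y)$ has finite support, so it is zero. A reflexive sheaf on a smooth threefold has projective dimension at most one, so $\F$ is locally free.
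\end{proof}

\begin{cor}\label{exist}
If $n\le3$ or $G/W$ is abelian, every resolution of $V/G$ carries a gnat-family.
\end{cor}

\begin{proof}
Quotient singularities are rational and $R$ is maximal Cohen--Macaulay over $R^G$. So for $n=3$ we apply Theorem \ref{three} to $N=R$. The other cases follow from Proposition \ref{class} and Lemma \ref{refl}.
\end{proof}

\section{Lattices at a Branch Divisor}

To rule out all families we must control all lattices at a divisor, and these can vary continuously. In this section we find, for each non-abelian group, a type of ramification for which part of every lattice is rigid.

\subsection{Weights}\label{weights}

Let $H\subset\GL(V)$ be finite, and let $\Omega$ be a field on which $H$ acts faithfully. Let $\OO\supset\C$ be a discrete valuation ring with fraction field $\Omega^H$, and let $B$ be its integral closure in $\Omega$. Normalise the valuations of $B$ so that a uniformiser of $\OO$ has value $1$. Write $\Omega^{\ge q}$ for the set of elements all of whose values are at least $q$.

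Choose a prime of $B$, with ramification index $e$, and put $\zeta=\exp(2\pi\sqrt{-1}/e)$. The completion there is $\kappa[[\tau]]$, where the inertia group fixes $\kappa$ and has a generator $a$ with $a\tau=\zeta^{-1}\tau$. We call $a$ the \emph{inertia generator}. A rational number $q$ is a \emph{weight} of a representation $\rho$ if $\exp(-2\pi\sqrt{-1}\,q)$ is an eigenvalue of $\rho(a)$.

Let $s\colon\Spec B\to V$ be an equivariant map, and let $\OO[s]\subset B$ be the $\OO$-algebra generated by $s^*R$. Expand $s=\sum v_i\tau^i$, so that $av_i=\zeta^iv_i$. We call
\[
v_0+\dots+v_{e-1}\in V\otimes\kappa
\]
the \emph{jet} of $s$.

Inclusions of lattices can be checked after the faithfully flat extension $\OO\to\bar\kappa[[\tau^e]]$. This turns $B$ into $\prod_{h\in H/\langle a\rangle}\bar\kappa[[\tau]]$, and $p\in R$ maps to $(p(hs))_h$. If $\rad$ is the radical of this product, then
\[
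I_i:=\rad^i/\rad^{i+1}=\Ind_{\langle a\rangle}^H(a\mapsto\zeta^{-i}).
\]
So an irreducible $\rho$ occurs in $I_i$ exactly when $i/e$ is a weight of $\rho$.

\begin{lemma}\label{cond}
If the jet of $s$ has trivial stabiliser, then $\Omega^{\ge|H|}\subset\OO[s]$.
\end{lemma}

\begin{proof}
Let $\theta$ be the pull-back of a general linear form. The difference of any two of its $|H|$ conjugates has value less than $1$. If $p$ is its minimal polynomial, then $p'(\theta)$ has values less than $|H|$, and $p'(\theta)B\subset\OO[\theta]$.
\end{proof}

\begin{defn}
An $H$-stable lattice $F\subset\Omega$ is \emph{pinched} if there are an irreducible $\rho$, a rational $\alpha$, and weights $\beta,\beta'$ of $\rho$ such that
\begin{equation}\label{pinch}
\alpha\le\beta<\beta'<\alpha+1
\end{equation}
and $\Omega_\rho^{\ge\beta}\subset F_\rho\subset\Omega_\rho^{\ge\alpha}$.
\end{defn}

For instance, $\Omega^{\ge\alpha}$ is pinched whenever $a$ is not central.

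\subsection{Fixed-Point-Free Groups}

A linear group is \emph{fixed-point-free} if it acts freely on the non-zero vectors. We use two classical facts about finite groups of this kind \cite[Chapters 5 and 6]{Wo}. Their abelian subgroups are cyclic, so their $p$-subgroups are cyclic or generalised quaternion. The only non-trivial perfect one is $\SL_2(5)$, by a theorem of Zassenhaus. The next lemma can also be read off from the classification in \cite{Wo}.

\begin{lemma}\label{prim}
If a finite group $C\subset\GL(U)$ is irreducible, primitive and fixed-point-free, then $\dim U\le2$.
\end{lemma}

\begin{proof}
Assume $\dim U>1$. By Clifford's theorem $U$ is isotypic on each normal subgroup, so abelian normal subgroups are central. Let $N$ be a minimal non-central normal subgroup. If it is perfect, it is $\SL_2(5)$. Otherwise $[N,N]$ is central, so $N$ is nilpotent of class two. By minimality it is then a $p$-group, and so it is $Q_8$.

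The centraliser of $N$ is the centre $Z(C)$. Otherwise it would contain a second subgroup $N'$ of the same kind, and elements of order four in $N$ and $N'$ would generate a non-cyclic abelian group. Thus $C/NZ(C)$ embeds in $\mathrm{Out}(N)$, which is $\mathbb Z/2$ or $S_3$. So there is a chain $NZ(C)\subset C_1\subset C$ of normal subgroups of $C$ with cyclic quotients.

If an irreducible representation is isotypic on a normal subgroup with cyclic quotient, it is irreducible on that subgroup. Applying this twice, $U$ is irreducible on $N$. The fixed-point-free irreducible representations of $Q_8$ and $\SL_2(5)$ have dimension two.
\end{proof}

\subsection{Choice of Inertia}

\begin{prps}\label{inertia}
Suppose that $H$ is not abelian, and that the stabiliser of each vector is either abelian or $H$. Then there are $a\in H$ and a dense open $V^\circ\subset V$ with the following property. If the inertia generator is $a$ and the jet of $s$ lies in $V^\circ$, then every lattice stable under $H$ and $\OO[s]$ is pinched.
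\end{prps}

\begin{proof}
We work after the extension of scalars of Section \ref{weights}. Project $V$ onto an irreducible summand of dimension at least two, and take invariants of $B$ and of the lattice under the kernel of that summand. It suffices to treat this situation, since we can then take any lift of $a$ and the preimage of $V^\circ$. So assume that $V$ is irreducible. Stabilisers of non-zero vectors are now abelian. Let $F$ be a stable lattice. The fractional ideal $BF$ is $H$-stable, so $BF=\rad^j$ for some $j$.

Suppose first that $H$ is not fixed-point-free. Let $H_0$ be minimal among the non-trivial stabilisers of non-zero vectors. By minimality every non-trivial element of $H_0$ has fixed space exactly $V^{H_0}$. So $H_0$ is fixed-point-free on $V/V^{H_0}$, and is cyclic. Choose a generator $a$ having $\zeta$ as an eigenvalue. It is not central, since it also has the eigenvalue $1$. For a general jet, $v_0$ has stabiliser $H_0$ and $v_1\ne0$. Then $\OO[s]$ maps onto $B/\rad^2$, so $\OO[s]=B$, and $F=\rad^j$ is pinched.

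Now let $H$ be fixed-point-free. Write $V=\Ind_C^HU$ with $U$ primitive, and call the summands $hU$ the blocks. By Lemma \ref{prim}, $\dim U\le2$. If $\dim U=1$, put $\ell=U$. If $\dim U=2$, then $C$ acts on $\PP(U)$ as the tetrahedral, octahedral or icosahedral group, and we let $\ell\subset U$ be a vertex. The orbit $C\ell$ consists of $k=1,4,6$ or $12$ lines. The stabiliser of $\ell$ in $H$ lies in $C$ and acts faithfully on $\ell$. Let $a$ be its generator which acts on $\ell$ by $\zeta$.

Here $v_0=0$, so a form $p$ of degree $i$ has leading term $(p(hv_1))_h\in I_i$. Put $d=\max(1,k-1)$. If $v_1$ spans $\ell$, interpolation in each block shows that the forms of degree $d$ fill $I_d$. This is an open condition, so it holds for a general jet. Multiplying by a general linear form, we see that the forms of degree $i$ fill $I_i$ for every $i\ge d$. Hence $\rad^d\subset\OO[s]$, and
\[
\rad^{j+d}\subset F\subset\rad^j .
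\]
So $F$ is pinched, with $\alpha=j/e$, provided that
\begin{equation}\label{gap}
\text{two of } I_{j+d},\dots,I_{j+e-1}\text{ have a common constituent.}
\end{equation}

\emph{Case 1: $\dim U=1$.} Then $d=1$, $V=I_{-1}$ and $V^*=I_1$. As $V$ is irreducible, $a$ is not central. So it has an eigenvalue $\zeta^c\neq\zeta$ on $V$. Here $c$ is a unit modulo $e$, and hence $e\ge3$. If $j\equiv\pm1$, then $I_j$ is irreducible and $F=\rad^j$ is pinched. Otherwise, since $c\not\equiv-c$, one of the pairs $\{1,c\}$ and $\{-1,-c\}$ avoids $j$ modulo $e$. This gives \eqref{gap}, with constituent $V^*$ or $V$.

\emph{Case 2: $\dim U=2$.} Let $z$ be the order of the scalar subgroup of $C$. It is even, because $C$ contains an involution, which must be $-1$. For $k=4,6,12$ we have $e=3z,4z,5z$. Choose $g\in C$ such that $g\ell$ is not an eigenline of $a$. Then $\langle a\rangle\cap g\langle a\rangle g^{-1}$ is the scalar subgroup. By Mackey's formula, $I_i$ and $I_{i+z}$ have a common constituent for all $i$. So \eqref{gap} holds if $e-k\ge z$. This fails only for $k=12$ and $z=2$.

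\emph{Case 3: $k=12$ and $z=2$.} Now $C$ is non-solvable of order $120$. By Zassenhaus' theorem $C=\SL_2(5)$ is the last term of the derived series of $H$, so it is normal. As $V$ is irreducible, the blocks are pairwise non-isomorphic $C$-modules. The element $a$ has order $10$. Its eigenvalues are $\zeta^{\pm1}$ on $U$, and $\zeta^{\pm3}$ on the other two-dimensional irreducible representation of $C$. So $v_1$ spans $\ell$. Each $I_i$ is the sum of $12$-dimensional $C$-modules, one for each block.

Let $\rho$ be an irreducible representation of $H$ lying over $\mathrm{Sym}^5U$. This is the only six-dimensional irreducible representation of $C$, so $\rho|_C$ is a multiple of it. Let $\gr_iF$ be the image of $F\cap\rad^i$ in $I_i$, and let $i_0$ be the least $i$ for which it contains $\rho$. Then $F_\rho\subset\rad^{i_0}$.

Fix a block, with linear coordinates $x,y$ such that $x$ vanishes on none of its twelve lines. Extend $x$ and $y$ by zero on the other blocks. The projection $\Phi$ of $\gr_{i_0}F$ to this block has dimension at least $6$, and $x\Phi+y\Phi\subset\gr_{i_0+1}F$. If $x\Phi+y\Phi=x\Phi$, then $\Phi$ is stable under $y/x$, which separates the twelve lines, and under $C$, which permutes them transitively. In that case $\dim\Phi=12$. So in every case $x\Phi+y\Phi$ has dimension at least $7$.

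Multiplying by powers of $x$, we see that for all $i>i_0$ the space $\gr_iF$ meets each block in a $C$-submodule of codimension at most $5$. Thus $\rho$ does not occur in $I_i/\gr_iF$, and $(\rad^{i_0+1})_\rho\subset F$. Finally $\rho(a)$ has five distinct eigenvalues, so $\rho$ has at least two weights strictly between $\alpha=i_0/10$ and $\alpha+1$. Hence $F$ is pinched.
\end{proof}

\section{Resolutions without Families}

\subsection{A Degenerating Cover}

Fix a finite group $H$ and an element $a\in H$ of order $e>1$. We build a family of $H$-covers of $\PP^1$ with many branch points of inertia $a$, in which all the other branch points collide.

Fix a connected $H$-cover $\Sigma\to\PP^1$ whose branch points $\lambda_1,\dots,\lambda_m$ satisfy $|\lambda_i|<1/8$. For a positive multiple $b$ of $e$ put
\[
f=(x-1)^b-\tfrac13\,4^{-b}(1-2t),\qquad g=\prod_i(x-\lambda_it).
\]
For $t$ in the unit disc $\Delta$, the roots of $f$ satisfy $|x-1|<1/4$. Define a normal analytic $H$-cover of $\PP^1\times\Delta$ from two pieces.
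\begin{itemize}
\item Over $|x|<1/2$, take the normalised pull-back of $\Sigma$ by $x/t$.
\item Over $|x|>1/4$, take the cover induced from the $\langle a\rangle$-cover $\tau^e=f$, where $a\tau=\zeta^{-1}\tau$.
\end{itemize}
Both are trivial on the overlap, and we glue them there. As $e$ divides $b$, the result is unramified along $x=\infty$.

\begin{lemma}\label{alg}
There is a smooth irreducible affine curve $T$, with a function $t$ which identifies an open subset of $T(\C)$ with $\Delta$, such that this cover is the restriction of a normal algebraic $H$-cover $\mathcal C\to\PP^1\times T$ branched only along $fg=0$. The divisor $f=0$ in $\PP^1\times T$ is irreducible.
\end{lemma}

\begin{proof}
Let $T_0\subset\mathbb A^1$ be the set of $t$ for which $fg$ has distinct roots. The complement of $fg=0$ in $\PP^1\times T_0$ is a fibre bundle with the section $x=\infty$. Its fundamental group is $\Pi\rtimes\pi_1(T_0)$, where $\Pi$ is that of a fibre over $\Delta\cap T_0$.

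The analytic cover defines a homomorphism $\psi\colon\Pi\to H$. The stabiliser $\Pi'\subset\pi_1(T_0)$ of $\psi$ has finite index. It contains the image of $\pi_1(\Delta\cap T_0)$, because the cover is trivial along $\{\infty\}\times\Delta$. Let $T$ be the normalisation of $\mathbb A^1$ in the cover defined by $\Pi'$. The disc $\Delta$ lifts to $T$. Extend $\psi$ to $\Pi\rtimes\Pi'$, trivially on $\Pi'$. The Riemann existence theorem and normalisation give $\mathcal C$. No fibre over $T$ is a branch divisor, since the monodromy along the section is trivial.

Every component of $f=0$ maps onto $T$. Over $\Delta$ the divisor is smooth, and is isomorphic to the preimage under $x\mapsto(x-1)^b$ of a disc containing $0$. This is connected, so there is only one component.
\end{proof}

Shrink $T$ so that $t$ has just one zero. Put $Z=\mathbb A^2\times T$, with coordinates $z_1,z_2$ on $\mathbb A^2$ and $x=z_1/z_2$. Let $o\in Z$ be the point $z_1=z_2=t=0$, and let $\widetilde Z$ be the normalisation of $Z$ in $\Omega=\C(\mathcal C)(z_2)$. It is branched along the prime divisor $D=\{z_2^bf=0\}$, with inertia generator $a$, and along the zeros of $\tilde g=z_2^mg$.

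Given an irreducible $\rho$, let $N^q\subset\Omega_\rho$ be the module of elements with values at least $q$ over $D$, and at least $0$ over every other prime divisor of $Z$.

\begin{prps}[Obstruction]\label{obstr}
Fix an integer $c\ge0$. If $b$ is large enough, then for all $\rho$, all $\alpha$, and all weights $\beta,\beta'$ of $\rho$ satisfying \eqref{pinch}, there is no free $\OO_{Z,o}$-module $F$ with
\[
\tilde g^{\,c}N^\beta_o\subset F\subset N^\alpha_o .
\]
\end{prps}

\begin{proof}
Let $\E^q$ be the vector bundle on $\PP^1\times T$ defined inside $\C(\mathcal C)_\rho$ by the same conditions as $N^q$. Then $N^q=\bigoplus_dH^0(\E^q(d))z_2^d$, where the twist allows a pole of order $d$ at $x=\infty$. The sections of $N^q/tN^q$ on the punctured plane form the module $\bigoplus_dH^0(\E^q(d)|_{t=0})$.

Suppose that $F$ exists. Near $o$, the map $\tilde g^c\colon N^\beta/t\to N^\alpha/t$ factors through the free module $F/tF$, whose sections extend across the puncture. Since $g=x^m$ at $t=0$, we obtain:
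\begin{equation}\label{lift}
\text{if }\sigma_0\in H^0(\E^\beta(d)|_{t=0}),\text{ then }x^{mc}\sigma_0\text{ lifts to }H^0(\E^\alpha(d+mc)).
\end{equation}

Over a neighbourhood of $x=t=0$, the surface $\mathcal C$ is analytically the cone $\Spec\bigoplus_{\nu\geq0} H^0(\Sigma,\OO(\nu))$, where $\OO(1)$ is pulled back from $\PP^1$ and has degree $|H|$. This cone does not depend on $b$. Its curve $t=0$ is reduced, with $|H|$ branches. Choose $c_1$ such that $x^{c_1}$ lies in the conductor of this curve, and put $c_2=c_1+mc$.

Let $\Gamma$ be the component $\tau^e=f$ of the fibre $\mathcal C_0$ over $t=0$. Consider the function which is $x^{c_1}\tau^{e\beta}$ on $\Gamma$ and zero on the other components. It is regular at the vertex of the cone. Its $\rho$-isotypic part $\sigma_0$ is non-zero, because $\beta$ is a weight of $\rho$. Moreover $\sigma_0$ is a section of $\E^\beta(\beta b+c_1)|_{t=0}$. By \eqref{lift} there is
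\[
\sigma\in H^0(\E^\alpha(\beta b+c_2))\quad\text{with}\quad\sigma|_{\mathcal C_0}=x^{mc}\sigma_0 .
\]
Let $\sigma_{(\nu)}$, of degree $\nu$, be the lowest homogeneous term of $\sigma$ on the cone. Along some branch of $\mathcal C_0$ the order of $\sigma$ is exactly $c_2$, so $\nu\le c_2$.

Let $p$ be the projector onto the eigenvalue $\exp(-2\pi\sqrt{-1}\,\beta')$ of $a$. As $\beta'$ is a weight of $\rho$, there is $h\in H$ with $ph\sigma_{(\nu)}\ne0$. Put $\sigma'=ph\sigma$, and let $i$ be its order of vanishing along $\Gamma$. Then
\[
(\sigma'/t^i)|_\Gamma=u(x)\,\tau^{e\beta'}
\]
for a non-zero rational function $u$. We bound the pole of $u$ at $x=0$ in two ways.

Near a point of $\Gamma$ over a root of $f$, the function $\sigma'/(t^i\tau^{e\beta'})$ is $a$-invariant. Its value along $f=0$ is therefore an integer, and it is at least $\alpha-\beta'>-1$. So $u$ has no poles on $\C^*$. At infinity $u$ vanishes to order at least $(\beta'-\beta)b-c_2\ge b/e-c_2$. Hence its pole at $0$ has order at least $b/e-c_2$.

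On the other hand, near a branch of $\Gamma$ on the cone we have
\[
\sigma'=\sum_{\mu\ge\nu}x^\mu\phi_\mu(t/x),
\]
with each $\phi_\mu$ holomorphic at $0$. So $i=\min_\mu\ord_0\phi_\mu$, and the pole of $u$ at $0$ has order at most $i$. The function $\phi_\nu$ represents a non-zero section of a line bundle of degree $\nu|H|$ on $\Sigma$. Hence $i\le\nu|H|\le c_2|H|$.

The two bounds are incompatible once $b>ec_2(|H|+1)$.
\end{proof}

\subsection{Placing the Cover on a Resolution}

The next lemma is a form of the dilatation used in N\'eron's smoothening process \cite[Chapter 3]{BLR}.

\begin{lemma}\label{embed}
Let $Z$ be a smooth affine variety and $o\in Z$. Let $\varphi\colon Z\to X$ be birational onto its image, and suppose that the image meets the smooth locus of $X$. Then there is a projective resolution $Y\to X$ to which $\varphi$ lifts near $o$.
\end{lemma}

\begin{proof}
Let $\eta$ be the generic point of the image. The ring $\OO_{X,\eta}$ is regular of dimension $r=n-\dim Z$, with residue field $\C(Z)$. Let $A_0\subset\OO_{X,\eta}$ be generated by $\C[X]$ and by lifts of generators of $\C[Z]$. Then $A_0/I=\C[Z]$ for a prime ideal $I$ with $(A_0)_I=\OO_{X,\eta}$. Choose $t_1,\dots,t_r\in I$ and $h\in A_0\setminus I$ such that $hI\subset(t_1,\dots,t_r)$.

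Put $u_i=t_i/h$ and $A=A_0[u_1,\dots,u_r]\subset\OO_{X,\eta}$. The residue map sends $A$ onto $\C[Z]$ and kills the $u_i$, while $I\subset(u_1,\dots,u_r)A$. Hence $A/(u_1,\dots,u_r)=\C[Z]$. The maximal ideal of $o$ in the $n$-dimensional variety $\Spec A$ is thus locally generated by $n$ elements, so $o$ is a smooth point. Take a projective closure of $\Spec A$ over $X$, and resolve it without changing its smooth locus.
\end{proof}

\begin{theorem}\label{none}
If $n\ge4$ and $G/W$ is not abelian, some projective resolution of $X$ carries no gnat-family.
\end{theorem}

\begin{proof}
By Lemma \ref{refl} we may assume that $G$ contains no reflections. Choose $w\in V$ whose stabiliser $H$ is minimal among the non-abelian stabilisers. The stabiliser of $v$ in $H$ is the stabiliser in $G$ of $w+\epsilon v$ for small $\epsilon\neq0$. So Proposition \ref{inertia} applies to $H$ and gives $a$ and $V^\circ$. Shrink $V^\circ$ so that its points have trivial stabiliser. Let $\widetilde Z\to Z$ be the cover above, with $b$ as in Proposition \ref{obstr} for $c=|H|+1$. Let $Z^\circ\subset Z\setminus\{o\}$ be the complement of the branch locus.

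\emph{Step 1: a map to $X$.} Take finitely many generators of the $\C[Z]$-module $\mathfrak m_o(\C[\widetilde Z]\otimes V)^H$. Let $\Lambda$ be the vector space spanned by them and by their products with a finite set of algebra generators of $\C[Z]$. For points $p,p'\in\widetilde Z$ over distinct points of $Z^\circ$, the evaluation map $\Lambda\to V\oplus V$ is onto. Let $s\colon\widetilde Z\to V$ be a general member of $w+\Lambda$, and let $\varphi\colon Z\to X$ be the induced map. Then:
\begin{enumerate}
\item[(a)] Outside a subset of codimension at least two, $\varphi$ sends $Z^\circ$ to free orbits. This follows by counting dimensions, since the non-free locus in $V$ has codimension at least two.
\item[(b)] $\varphi$ is birational onto its image. Indeed, the pairs $(p,p')$ as above with $s(p)\in Gs(p')$ form a set of dimension at most $6-n<3$.
\item[(c)] At a chosen prime over each branch divisor, the jet of $s$ lies in $V^\circ$. Indeed, by Section \ref{weights} the jets of elements of $\Lambda$ span $V\otimes\kappa$, so they are Zariski dense. Over $D$ we choose a prime with inertia generator $a$.
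\end{enumerate}
By Lemma \ref{embed}, $\varphi$ lifts near $o$ to a projective resolution $Y$. Suppose that $Y$ carries a gnat-family.

\emph{Step 2: a free lattice in $\Omega$.} Put $S=\OO_{Z,o}$. The family pulls back to a free $S$-module of rank $|G|$ with an action of $(R\otimes_{R^G}S)\rtimes G$. The generic fibre of $R\otimes_{R^G}S$ is the Galois algebra $\Ind_H^G\Omega$. By Galois descent our module is a lattice in this algebra.

The spectrum of the image of $R\otimes_{R^G}S$ in $\Ind_H^G\Omega$ has one irreducible component for each coset in $G/H$. These components are finite over $S$, and their closed fibres are supported at the distinct points of $Gw$. So they are disjoint. The idempotent of the factor $\Omega$ therefore acts on our module. It cuts out a free $S$-lattice $F\subset\Omega$, stable under $H$ and $s^*R$.

\emph{Step 3: the lattice at the divisors.} Let $P$ be a height one prime of $S$, and let $B_P$ be the integral closure of $S_P$ in $\Omega$. Then $B_PF_P=\Omega^{\ge q_P}$, where $q_P$ is the least value taken on $F_P$, and $q_P=0$ for almost all $P$. As $S$ is factorial, we may multiply $F$ by an element of $\C(Z)^*$ to arrange that $0\le q_P<1$ for all $P$.

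If $P$ is not a branch divisor, then $S_P[s]=B_P$ by (a) and $q_P$ is an integer, so $F_P=B_P$. If $P$ divides $\tilde g$, then (c) and Lemma \ref{cond} give $\tilde g^{|H|+1}B_P\subset F_P\subset B_P$. At $D$ the lattice is pinched, by (c) and Proposition \ref{inertia}; let $\rho,\alpha,\beta,\beta'$ be as in the definition.

The summand $F_\rho$ is free, so it is the intersection of its localisations at the primes $P$. Hence
\[
\tilde g^{|H|+1}N^\beta_o\subset F_\rho\subset N^\alpha_o ,
\]
which contradicts Proposition \ref{obstr}.
\end{proof}

\subsection{Summary}\label{summary}

\begin{proof}[Proof of the Classification Theorem]
Part (1) consists of Propositions \ref{class} and \ref{finite}. In part (2), sufficiency is Corollary \ref{exist} and necessity is Theorem \ref{none}. For part (3), if $G$ is abelian then each $(F_P)_\rho$ has rank one, so the bounds in part (1) leave finitely many choices, as in \cite{L03}. The converse is Proposition \ref{infinite}. The resolutions in Theorem \ref{none} and Proposition \ref{infinite} are projective.
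\end{proof}

\begin{thebibliography}{BKR01}

\bibitem[BKR01]{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer-Verlag, 1990.

\bibitem[CI04]{CI} A.~Craw and A.~Ishii, \emph{Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient}, Duke Math. J. \textbf{124} (2004), 259--307.

\bibitem[DX25]{DX} A.~Dan and Y.~Xiong, \emph{Cohen--Macaulay modules and the Bondal--Orlov conjecture}, arXiv:2505.07082.

\bibitem[Eis19]{Ei} F.~Eisele, \emph{On the geometry of lattices and finiteness of Picard groups}, arXiv:1908.00129.

\bibitem[Esn85]{Es} H.~Esnault, \emph{Reflexive modules on quotient surface singularities}, J. Reine Angew. Math. \textbf{362} (1985), 63--71.

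\bibitem[Log03]{L03} T.~Logvinenko, \emph{Families of $G$-constellations over resolutions of quotient singularities}, arXiv:math/0305194.

\bibitem[Log08]{L08} T.~Logvinenko, \emph{Natural $G$-constellation families}, Doc. Math. \textbf{13} (2008); arXiv:math/0601014.

\bibitem[Rob80]{Ro} P.~Roberts, \emph{Abelian extensions of regular local rings}, Proc. Amer. Math. Soc. \textbf{78} (1980), 307--310.

\bibitem[SS26]{SS} Y.~Shen and T.~Sun, \emph{The Bondal--Orlov localization conjecture holds for threefolds}, arXiv:2608.22539.

\bibitem[Wol67]{Wo} J.~A.~Wolf, \emph{Spaces of constant curvature}, McGraw-Hill, 1967.

\bibitem[Yam22a]{Y1} R.~Yamagishi, \emph{Moduli of $G$-constellations and crepant resolutions I: the abelian case}, arXiv:2209.11900.

\bibitem[Yam22b]{Y2} R.~Yamagishi, \emph{Moduli of $G$-constellations and crepant resolutions II: the Craw--Ishii conjecture}, arXiv:2209.11901.

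\end{thebibliography}
\end{document}
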